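\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\renewcommand{\setminus}{{\smallsetminus}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\CS}{\mathrm{CS}}
\newcommand{\RT}{\mathrm{RT}}
\newcommand{\Hol}{\mathrm{H}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\mer}{\mathsf{m}}
\newcommand{\lon}{\mathsf{l}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\numberwithin{equation}{section}

\begin{document}
\title{\bf Relative Reshetikhin-Turaev invariants and cone metrics on the figure-$8$ knot complement: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
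\maketitle

\begin{abstract}
We give a short proof of Wong and Yang's theorem that the Volume Conjecture for the relative Reshetikhin-Turaev invariants holds for a pair $(M,K)$ with the same complement as the figure-$8$ knot, whenever the cone metric has more than half the volume of the complete one. The colored Jones polynomials are approximated before the surgery is done, and the surgery then acts on the approximation by a single Gaussian integral.
\end{abstract}

\section{Introduction}

Wong and Yang \cite{WY2} conjectured that the Reshetikhin-Turaev invariants of a $3$-manifold containing a colored framed link detect a hyperbolic cone metric, whose cone angles are read from the colors. For a knot, their conjecture is the following.

\begin{conjecture}[\cite{WY2}]\label{VC}
Let $K$ be a framed hyperbolic knot in a closed oriented $3$-manifold $M.$ For odd $r\geqslant 3,$ choose colors $m^{(r)}\in\{0,\dots,r-2\}$ such that $m^{(r)}/r$ converges, and put $\theta=\big|2\pi-\lim 4\pi m^{(r)}/r\big|.$ If $M$ carries a hyperbolic cone metric $M_{K_\theta}$ with cone angle $\theta$ along $K,$ then the relative Reshetikhin-Turaev invariants at the root $e^{2\pi i/r}$ satisfy
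$$\lim_{r\to\infty}\frac{4\pi}{r}\log\RT_r(M,K,m^{(r)})=\Vol(M_{K_\theta})+i\,\CS(M_{K_\theta})\quad\text{mod } i\pi^2\mathbb Z.$$
\end{conjecture}

The angle $0$ stands for the complete metric on $M\setminus K,$ and the constant color $0$ gives the angle $2\pi$ and the conjecture of Chen and Yang \cite{CY}. The cases settled in \cite{WY2} have small cone angles. In \cite[Theorem 1.2]{WY3}, Wong and Yang reached large angles for the complement of the figure-$8$ knot $K_{4_1}.$ The purpose of this paper is to give a simpler proof of their theorem, in the following form.

\begin{theorem}\label{main}
Conjecture \ref{VC} holds whenever $M\setminus K$ is homeomorphic to $S^3\setminus K_{4_1}$ and $\theta\in[0,2\pi]$ satisfies
\begin{equation}\label{hyp}
\Vol(M_{K_\theta})>\tfrac12\Vol(S^3\setminus K_{4_1}).
\end{equation}
More precisely, let $\theta_r=|2\pi-4\pi(m^{(r)}+1)/r|.$ There are a complex number $C\neq0$ and an integer $N$ such that
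\begin{equation}\label{precise}
\RT_r(M,K,m^{(r)})=\big(C+o(1)\big)(1-\rho_r)\,e^{\frac{r}{4\pi}\big(\Vol(M_{K_{\theta_r}})+i\,\CS(M_{K_{\theta_r}})+iN\pi^2\big)},
\end{equation}
where $\rho_r=0$ if $\theta<2\pi,$ and $\limsup|\rho_r|<1$ if $\theta=2\pi.$
\end{theorem}

The proof in \cite{WY3} uses the method of Ohtsuki \cite{O}. It applies Poisson summation to the whole surgery formula, which has one variable for each term of a continued fraction and one for the knot. All but two variables are then removed by iterated stationary phase, and the remaining integrals are estimated on three regions, in cases that depend on three frequencies. We treat the knot and the surgery separately. The continued fraction then enters only through an exact identity, and the case analysis is replaced by two inequalities, (\ref{type}) and (\ref{monotone}). The argument includes $M=S^3$ and the endpoints $\theta=0$ and $\theta=2\pi.$
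\\

\noindent\textbf{Outline of the proof.} In Proposition \ref{formula} the invariant is obtained by applying discrete Fourier transforms and quadratic phases to the vector $J$ of colored Jones values of $K_{4_1}.$ On periodized samples of a smooth function, these operators agree exactly with their continuous counterparts (Lemma \ref{intertwine}), and the product of the latter is one Gaussian integral (Lemma \ref{kernel}). The key step is Proposition \ref{sample}: up to an error made harmless by (\ref{hyp}), $J$ consists of the samples of one smooth function. The reason is that the summand of Habiro's formula contains only negligible frequencies beyond half the sampling rate, so its non-alternating part is an integral and its alternating parts cancel. The invariant thus becomes a sum of values of a single function $I_r.$ We find the leading value by Laplace's method in Proposition \ref{leading}. The others are smaller because volume decreases as the cone angle increases (Proposition \ref{other}).
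\\

\noindent\textbf{Earlier work.} The potential function, its relation to the gluing equations, its concavity, and the use of the horizontal plane through its critical point are due to Wong and Yang \cite{WY1,WY3}. We reprove what we need of them and use no lemma of those papers. The color $0$ was treated in \cite{O} for integral surgeries and in \cite{WY1}, by Gauss sum reciprocity, for rational ones. For results in the case $M=S^3,$ see Wong and Au \cite{WA} and Kakuta \cite{Ka}.

Studying the vector $J$ first and the filling afterwards is the point of view of Charles and March\'e \cite{CM}, at another root of unity. The principle behind Lemma \ref{intertwine} is classical; see Hannay and Berry \cite{HB}. Its closest uses are in the study of glued knot exteriors: Kalfagianni, Marasinghe and Wong \cite{KMW} transport Gaussian limits of knot states, and Fang \cite{Fa} periodizes Gaussian samples so that the modular group acts exactly. A Gaussian approximation sees only the complete structure, so we need the exponentially accurate one of Proposition \ref{sample}. The holomorphic Lobachevsky function is used in \cite{Fa} and by Chen and Zhu \cite{CZ}. The latter paper also has the symmetric form (\ref{J}) of Habiro's sum, and bounds Fourier tails by interpolating with integration by parts, as we do in Proposition \ref{other}.

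\section{Preliminaries}

Throughout, $r$ is a large odd integer and
$$h=\frac{2\pi}{r},\qquad\text{so that}\qquad \frac r{4\pi}=\frac1{2h}.$$
We write $u\lesssim v$ if $|u|\leqslant Cr^Cv$ for a constant $C$ independent of $r$ and of the variables in $u$ and $v.$ The symbol $\kappa_r$ denotes any factor that is independent of the colors and has the form $(C+o(1))e^{iN\pi r/4}$ with $C\neq0$ and $N\in\mathbb Z.$ It may change from line to line.

\subsection{Relative Reshetikhin-Turaev invariants}\label{RRT}

We use the Kauffman bracket $\langle\ \rangle$ with variable $e^{ih/2},$ as in \cite{BHMV,Li}. Let $e_m$ be the $m$-th Chebyshev element of the skein module of the solid torus, and put
$$[n]=\frac{\sin nh}{\sin h},\qquad \mu_r=\frac{\sin h}{\sqrt r},\qquad \Omega_r=\mu_r\sum_{m=0}^{r-2}(-1)^m[m+1]e_m.$$
If $M$ is given by surgery on a framed link $L\subset S^3$ of signature $\sigma,$ and $U_+$ is the $1$-framed unknot, then
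\begin{equation}\label{RT}
\RT_r(M,K,m)=\mu_r\,\langle e_m,\Omega_r,\dots,\Omega_r\rangle_{K\cup L}\,\langle\Omega_r\rangle_{U_+}^{-\sigma}.
\end{equation}
The last bracket is the Gauss sum $\langle\Omega_r\rangle_{U_+}=e^{-3\pi i/r-(r+1)\pi i/4}.$ In \cite{WY3}, $\mu_r$ carries an extra factor $\sqrt2.$ For a fixed $L$ this only multiplies (\ref{RT}) by a constant.

We need three standard evaluations. A positive twist multiplies $e_m$ by $(-1)^me^{ihm(m+2)/2}.$ A meridian circle colored $e_m$ multiplies a strand colored $e_{m'}$ by $(-1)^m[(m+1)(m'+1)]/[m'+1].$ Finally, Habiro's formula \cite{Ha,Ma} for the $0$-framed figure-$8$ knot reads
\begin{equation}\label{Habiro}
\langle e_m\rangle_{K_{4_1}}=\frac{(-1)^m}{2\sin h}\sum_{l=0}^m(-1)^l\prod_{n=m+1-l}^{m+1+l}2\sin nh.
\end{equation}

\subsection{Hyperbolic cone manifolds}\label{cone}

Identify $M\setminus K$ with $S^3\setminus K_{4_1}.$ Since $K_{4_1}$ is amphichiral, we may do so preserving orientation. In terms of the meridian $\mer$ and the longitude $\lon$ of $K_{4_1},$ the meridian and the framing curve of $K$ are
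$$\beta=p\,\mer+q\,\lon,\qquad \gamma=p'\mer+q'\lon,\qquad pq'-qp'=1.$$

By Thurston \cite[Chapter 4]{T}, $S^3\setminus K_{4_1}$ is a union of two ideal tetrahedra. Write $Z'=1/(1-Z)$ and $Z''=1-1/Z.$ Shapes $A,B$ in the upper half-plane define a hyperbolic structure when
\begin{equation}\label{edge}
\log A+2\log A''+\log B+2\log B''=2\pi i,
\end{equation}
and its logarithmic holonomies are
$$\Hol(\mer)=\log B'-\log A'',\qquad \Hol(\lon)=2\pi i-2\log A-4\log A''.$$
The complete structure is $A=B=e^{\pi i/3}.$ If $\Hol(\beta)=i\theta$ with $\theta>0,$ then the completion is a cone metric on $M$ with angle $\theta$ along $K.$

As in \cite{WY3}, the cone metrics under discussion are the deformations of the complete structure, for which the Chern-Simons invariant is defined. Thus $M_{K_\theta}$ is reached by raising the cone angle continuously from $0$ to $\theta.$ This path is unique, because cone metrics with angle at most $2\pi$ are locally parametrized by the angle \cite{HK}. Let $\Phi$ be the Neumann-Zagier potential. It is determined by $d\Phi=\frac12\Hol(\lon)\,d\Hol(\mer)$ and by its value $i\Vol(S^3\setminus K_{4_1})$ at the complete structure, whose Chern-Simons invariant is zero. Then
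\begin{equation}\label{VCS}
\Vol(M_{K_\theta})+i\,\CS(M_{K_\theta})=\frac{\Phi}{i}-\frac{\Hol(\mer)\Hol(\lon)}{4i}+\frac{\theta\,\Hol(\gamma)}{4}.
\end{equation}
The real part is the volume formula of \cite[Sections 4 and 5]{NZ} with cone angle $\theta.$ The imaginary part, taken modulo $\pi^2,$ is the definition of $\CS$ in Conjecture \ref{VC}; in (\ref{precise}) we use the real number itself. Along a smooth family of cone metrics, the Schl\"afli formula \cite{H,CHK} states that
\begin{equation}\label{Schlafli}
\frac{d}{d\theta}\Vol(M_{K_\theta})=-\frac12\,\mathrm{length}(K),
\end{equation}
which is negative for $\theta>0.$

\subsection{The Lobachevsky function and sine products}

The function $\Lambda(t)=-\int_0^t\log|2\sin u|\,du$ has period $\pi,$ is nonpositive on $[\frac\pi2,\pi],$ and has maximum
$$\lambda=\Lambda(\pi/6).$$
An ideal tetrahedron has volume at most $2\lambda,$ and $\Vol(S^3\setminus K_{4_1})=4\lambda$ \cite[Chapter 7]{T}. So (\ref{hyp}) says that $\Vol(M_{K_\theta})>2\lambda.$ We extend $\Lambda$ holomorphically from $(0,\pi)$ to the strip $0<\Re z<\pi,$ where $\Lambda'(z)=-\log(2\sin z)$ and $\Lambda''(z)=-\cot z.$

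For $0\leqslant j<r$ let $s(j)=\prod_{n=1}^j2\sin nh.$ As in \cite{GL,DK}, we have uniformly in $j$
\begin{equation}\label{size}
|s(j)|^{-1}=e^{\Lambda(jh)/h+O(\log r)}.
\end{equation}
Indeed, $\log|2\sin t|$ is monotone between consecutive multiples of $\frac\pi2,$ and both its values at the points $nh$ and its averages over intervals of length $h$ are $O(\log r).$ Comparing the sum with the integral gives (\ref{size}).

The next lemma interpolates $1/s.$ The function $G$ is a form of the quantum dilogarithm, and we construct it by N\"orlund's solution of a difference equation \cite{N}; see also \cite{Ru}.

\begin{lemma}\label{G}
There is a holomorphic function $G$ on $-\frac h2<\Re z<\pi-\frac h2,$ positive on the real axis, with the following properties.
\begin{enumerate}[(1)]
\item $G(0)=1,$ and $G(z-h)=2\sin z\cdot G(z)$ for $\frac h2<\Re z<\pi-\frac h2.$
\item There is a constant $c_0>0$ such that, uniformly on each strip $0<\delta\leqslant\Re z\leqslant\frac\pi2,$
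$$G(z)=\big(c_0+o(1)\big)\sqrt h\,(2\sin z)^{-1/2}e^{\Lambda(z)/h}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Average $\Lambda$ against an even probability density:
$$\Lambda_h(z)=\int_{\mathbb R}\Lambda(z+iht)\,\frac{\pi\,dt}{2\cosh^2\pi t},\qquad G(z)=\exp\frac{\Lambda_h(z+\frac h2)-\Lambda_h(\frac h2)}{h}.$$
Since $\sin^2\pi(\pm\frac12+it)=\cosh^2\pi t,$ the residue theorem on the strip $|\Re\zeta|\leqslant\frac12$ gives
$$\Lambda_h\Big(z+\frac h2\Big)-\Lambda_h\Big(z-\frac h2\Big)=\frac{\pi}{2i}\oint\frac{\Lambda(z+h\zeta)}{\sin^2\pi\zeta}\,d\zeta=h\Lambda'(z),$$
which proves (1). As $\Lambda''$ is bounded on closed substrips, Taylor's formula gives
$$\Lambda_h(z+\tfrac h2)=\Lambda(z)+\tfrac h2\Lambda'(z)+O(h^2)$$
uniformly on the strip in (2). As $\frac1z-\cot z$ is bounded for $0<\Re z\leqslant1,$ we have $\Lambda(z)=z-z\log2z+O(|z|^2)$ there. Putting $z=h(\frac12+it)$ and averaging, we get $\Lambda_h(\frac h2)/h=-\frac12\log h+\mathrm{const}+O(h).$ This proves (2).
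\end{proof}

\section{Computation of the invariants}

We first choose a surgery presentation by the Euclidean algorithm. Starting from $(\beta_0,\gamma_0)=(\beta,\gamma),$ put $(\beta_{j+1},\gamma_{j+1})=(a_j\beta_j-\gamma_j,\beta_j),$ with $a_j\in\mathbb Z$ chosen so that the $\lon$-coefficient of $\beta_{j+1}$ is smaller in absolute value than that of $\beta_j.$ Stop at the first $n$ for which the $\lon$-coefficient of $\beta_n$ is zero. After changing the sign of $(\beta,\gamma)$ if necessary, $(\beta_n,\gamma_n)=(\mer,a_n\mer+\lon)$ for an integer $a_n.$

Let $L_n=K_{4_1},$ let $L_j$ be a small meridian circle of $L_{j+1}$ for $0\leqslant j<n,$ and give $L_j$ the framing $a_j.$ Surgery on a knot with meridian $\beta_{j+1}$ and framing curve $\gamma_{j+1}$ turns an $a_j$-framed meridian circle into the core of the new solid torus, with meridian $\gamma_{j+1}=\beta_j$ and framing curve $a_j\gamma_{j+1}-\beta_{j+1}=\gamma_j.$ Hence $M$ is the result of surgery on $L_1\cup\dots\cup L_n,$ and $K=L_0.$ Note that $n=0$ exactly when $q=0.$

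We label the color $m$ by the point $x_m=\pi-(m+1)h.$ These points form the set
$$X=h\big(\mathbb Z+\tfrac12\big)\cap(-\pi,\pi).$$
On functions on $X$ define
$$T\phi(x)=e^{ix^2/2h}\phi(x),\qquad S\phi(x)=\frac1{\sqrt r}\sum_{x'\in X}\cos\Big(\frac{xx'}h\Big)\phi(x'),$$
and let
\begin{equation}\label{J}
J(x)=\sum_{\substack{j,k\geqslant0,\ j+k\leqslant r-2\\ j-k=2x/h}}\frac1{s(j)s(k)}.
\end{equation}

\begin{proposition}\label{formula}
$\RT_r(M,K,m)=\kappa_r\sqrt r\,\big(T^{a_0}ST^{a_1}\cdots ST^{a_n}J\big)(x_m).$
\end{proposition}

\begin{proof}
Expand (\ref{RT}) for the chain above. Each twist on a component of color $m$ contributes
$$(-1)^me^{ihm(m+2)/2}=-e^{-ih/2-i\pi r/4}\,e^{ix_m^2/2h}.$$
Remove $L_0,\dots,L_{n-1}$ in turn. If $L_j$ and $L_{j+1}$ have colors $m$ and $m',$ then the removal of $L_j$ and the coefficient of $e_{m'}$ in $\Omega_r$ together contribute
$$\mu_r(-1)^{m+m'}[(m+1)(m'+1)]=\frac{i^{r+1}}{\sqrt r}\cos\Big(\frac{x_mx_{m'}}h\Big).$$
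It remains to evaluate $\mu_r\langle e_m\rangle_{K_{4_1}}.$ In (\ref{Habiro}) put $j=r-2-m-l$ and $k=m-l.$ The terms with $j<0$ vanish, the others are indexed as in (\ref{J}) with $x=x_m,$ and the product of sines is $s(r-1-j)/s(k).$ Now
$$s(j)s(r-1-j)=(-1)^js(r-1)=(-1)^ji^{r-1}r,$$
and $m+l+j$ is odd. Therefore $\mu_r\langle e_m\rangle_{K_{4_1}}=\frac12i^{r+1}\sqrt r\,J(x_m).$
\end{proof}

\section{Poisson summation}

This section reduces the invariant to a sum of values of one function (Corollary \ref{reduction}). We use the Poisson summation formula in one variable twice, first for the surgery and then for the knot.

\subsection{The surgery}

For an even Schwartz function $f$ on $\mathbb R,$ let
$$\mathcal Tf(x)=e^{ix^2/2h}f(x),\qquad \mathcal Ff(x)=\frac1{\sqrt{2\pi h}}\int_{\mathbb R}f(t)e^{-ixt/h}dt,$$
which are again even Schwartz functions, and let
$$Pf(x)=\sum_{k\in\mathbb Z}(-1)^kf(x+2\pi k).$$

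\begin{lemma}\label{intertwine}
On $X$ we have $TPf=P\mathcal Tf$ and $SPf=P\mathcal Ff.$
\end{lemma}

\begin{proof}
For $x\in h(\mathbb Z+\frac12)$ we have $e^{2\pi ix/h}=-1,$ and $e^{2\pi^2i/h}=-1$ because $r$ is odd. So $e^{ix^2/2h}$ is $2\pi$-periodic on $h(\mathbb Z+\frac12),$ which gives the first identity.

The function $Pf$ is even and changes sign under translation by $2\pi,$ so $Pf(\pi)=0.$ The set $X\cup\{\pi\}$ represents $h(\mathbb Z+\frac12)$ modulo $2\pi.$ Unfolding the sum and applying Poisson summation, we get for $x\in X$
$$\sqrt r\,SPf(x)=\sum_{t\in h(\mathbb Z+\frac12)}f(t)e^{-ixt/h}=\frac1h\sum_{k\in\mathbb Z}(-1)^k\int_{\mathbb R}f(t)e^{-i(x+2\pi k)t/h}dt.$$
The right side is $\sqrt r\,P\mathcal Ff(x).$
\end{proof}

Let $\mathcal M=\mathcal T^{a_0}\mathcal F\mathcal T^{a_1}\cdots\mathcal F\mathcal T^{a_n},$ and for $q\neq0$ let
$$Q_\xi(x)=\frac{px^2-2\xi x+q'\xi^2}{q}.$$

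\begin{lemma}\label{kernel}
If $q\neq0,$ then $\mathcal Mf(\xi)=Ch^{-1/2}\int_{\mathbb R}f(x)e^{iQ_\xi(x)/2h}dx$ for a constant $C\neq0$ independent of $r$ and $f.$
\end{lemma}

\begin{proof}
For $n=1$ we have $(p,q,q')=(a_1,1,a_0),$ and this is the definition of $\mathcal M.$ Adding to the chain a circle with framing $a$ replaces $\mathcal M$ by $\mathcal T^a\mathcal F\mathcal M$ and $(p,q,p',q')$ by $(p',q',ap'-p,aq'-q).$ Here $q$ and $q'$ are nonzero by our choice of chain, and
$$Q_t(x)-2t\xi+a\xi^2=\frac{q'}q\Big(t-\frac{x+q\xi}{q'}\Big)^2+\frac{p'x^2-2\xi x+(aq'-q)\xi^2}{q'}.$$
The integral in $t$ is thus a Fresnel integral, equal to a nonzero constant times $\sqrt h.$ It may be done first, because its truncations are uniformly bounded and $f$ is integrable. The lemma follows by induction.
\end{proof}

\subsection{The knot}

By (\ref{hyp}) we can fix $\epsilon>0$ with
\begin{equation}\label{eps}
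\Vol(M_{K_\theta})>2\lambda+2\epsilon.
\end{equation}
Fix a smooth function $\chi:\mathbb R\to[0,1],$ with compact support in $(0,\frac\pi2),$ that equals $1$ near every $t\in(0,\frac\pi2)$ with $\Lambda(t)\geqslant\epsilon.$ Let $g=\chi G,$ extended by zero to $\mathbb R,$ and let
$$f(x)=\frac1h\int_{\mathbb R}g(y+x)g(y-x)\,dy.$$
This function is smooth, even and supported in $(-\frac\pi4,\frac\pi4).$ In particular $Pf=f$ on $X.$

\begin{proposition}\label{sample}
On $X$ we have $J-Pf\lesssim e^{(\lambda+\epsilon)/h}.$
\end{proposition}

The proof rests on the following estimate.

\begin{lemma}\label{band}
For real $\alpha,\alpha'$ and $\omega$ with $|\omega|\geqslant\pi,$
$$\int_{\mathbb R}g(t+\alpha)g(t+\alpha')e^{i\omega t/h}dt\lesssim\omega^{-2}e^{(\lambda+\epsilon)/h}.$$
\end{lemma}

\begin{proof}
Since $g$ is real, we may assume $\omega\geqslant\pi.$ Choose $\delta>0$ with $\supp\chi\subset[\delta,\frac\pi2).$ For $t\in\supp\chi$ and $\tau\geqslant0,$
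\begin{equation}\label{type}
\frac{\partial}{\partial\tau}\Re\Lambda(t+i\tau)=\arg\sin(t+i\tau)=\arctan(\cot t\tanh\tau)\leqslant\frac\pi2-\delta.
\end{equation}
Let $\psi(t)=\chi(t+\alpha)\chi(t+\alpha')$ and $F(z)=G(z+\alpha)G(z+\alpha')e^{i\omega z/h}.$ Since $\omega-\pi+2\delta\geqslant2\delta\omega/\pi,$ Lemma \ref{G} (2) and (\ref{type}) give, for $t\in\supp\psi$ and $\tau\geqslant0,$
$$F(t+i\tau)\lesssim e^{(\Lambda(t+\alpha)+\Lambda(t+\alpha'))/h}\,e^{-2\delta\omega\tau/\pi h}.$$
Put $\phi(\tau)=\int\psi(t)F(t+i\tau)\,dt,$ so that the integral to be estimated is $\phi(0).$ Integration by parts shows that differentiating $\phi$ replaces $\psi$ by $-i\psi'.$ So $\phi$ and $\phi'$ decay exponentially, and
$$\phi(0)=\int_0^\infty\tau\phi''(\tau)\,d\tau=-\int_0^\infty\!\!\int_{\mathbb R}\tau\,\psi''(t)F(t+i\tau)\,dt\,d\tau.$$
Where $\psi''(t)\neq0,$ one of $\Lambda(t+\alpha)$ and $\Lambda(t+\alpha')$ is less than $\epsilon,$ and the other is at most $\lambda.$ Integrating in $\tau$ gives the bound.
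\end{proof}

\begin{proof}[Proof of Proposition \ref{sample}]
By Lemma \ref{G} (1), $1/s(j)=G(jh)$ for $0<jh<\frac\pi2.$ For $\pi<jh<\frac{3\pi}2,$ the sequences $1/s(j)$ and $(-1)^jG(jh-\pi)$ satisfy the same first order recursion, so the first is a multiple $b_r$ of the second. Comparing (\ref{size}) with Lemma \ref{G} (2) near $jh=\frac{5\pi}4$ shows that $b_r\lesssim1.$ For all other $j$ we have $\Lambda(jh)\leqslant0.$ By (\ref{size}) and the choice of $\chi,$ it follows that for $0\leqslant j<r$
$$\frac1{s(j)}=g(jh)+(-1)^jb_r\,g(jh-\pi)+R_j,\qquad R_j\lesssim e^{\epsilon/h},$$
and each of the three terms is $\lesssim e^{\lambda/h}.$

Substitute this for both factors in (\ref{J}). The products that involve $R_j$ or $R_k$ contribute $\lesssim e^{(\lambda+\epsilon)/h}.$ The product $g(jh-\pi)g(kh-\pi)$ vanishes, because $(j+k)h<2\pi.$ There remain
$$g(jh)g(kh),\qquad(-1)^jb_r\,g(jh-\pi)g(kh),\qquad(-1)^kb_r\,g(jh)g(kh-\pi),$$
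with $jh=kh+2x.$ Each of these is zero unless $j,k>0$ and $j+k<r,$ and then $j+k\leqslant r-2$ since $j+k$ is odd. So we may sum them over all $k\in\mathbb Z$ and apply Poisson summation in $t=kh.$ This gives the integrals of Lemma \ref{band}, with coefficients $\lesssim1.$ The frequencies are $\omega\in2\pi\mathbb Z$ for the first product and $\omega\in\pi+2\pi\mathbb Z$ for the other two. The term with $\omega=0$ is $f(x),$ and by Lemma \ref{band} the rest add up to $\lesssim e^{(\lambda+\epsilon)/h}.$
\end{proof}

Define the even function
$$I_r(\xi)=\begin{cases}
\displaystyle h^{-2}\iint g(y+x)g(y-x)\,e^{iQ_\xi(x)/2h}\,dx\,dy&\text{if }q\neq0,\\[10pt]
\displaystyle h^{-3/2}\,e^{ia_0\xi^2/2h}\int g(y+\xi)g(y-\xi)\,dy&\text{if }q=0.
\end{cases}$$

\begin{corollary}\label{reduction}
Let $\xi_r=|x_{m^{(r)}}|=\theta_r/2.$ Then
$$\RT_r(M,K,m^{(r)})-\kappa_r\sum_{k\in\mathbb Z}(-1)^kI_r(\xi_r+2\pi k)\lesssim e^{(\lambda+\epsilon)/h}.$$
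\end{corollary}

\begin{proof}
The operators $S$ and $T$ increase the supremum norm by a factor of at most $\sqrt r.$ So by Proposition \ref{sample} we may replace $J$ by $Pf$ in Proposition \ref{formula}. By Lemma \ref{intertwine} the result is $\kappa_r\sqrt r\,P\mathcal Mf(\xi_r).$ Finally, $\sqrt r\,\mathcal Mf$ is a fixed nonzero multiple of $I_r,$ by Lemma \ref{kernel} if $q\neq0,$ and because $\mathcal M=\mathcal T^{a_0}$ if $q=0.$
\end{proof}

\section{Geometry of the critical point}

We now identify the critical value that governs $I_r$ with the complex volume, following the ideas of \cite[Section 6]{WY3}. Let
$$D=\big\{(x,y)\in\mathbb R^2\ \big|\ 0<y\pm x<\tfrac\pi2\big\},\qquad D_{\mathbb C}=D+i\mathbb R^2.$$
On $D_{\mathbb C}$ define
$$U(x,y)=2\Lambda(y+x)+2\Lambda(y-x),$$
and, for $q\neq0$ and real $\xi,$
$$V_\xi(x,y)=U(x,y)+iQ_\xi(x).$$

\begin{lemma}\label{concave}
The matrix $\Re\Hess U$ is negative definite on $D_{\mathbb C}.$ Consequently $\Hess V_\xi$ is nonsingular, and $\Re V_\xi(z+iw)$ is strictly concave in $z\in D$ and strictly convex in $w\in\mathbb R^2.$
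\end{lemma}

\begin{proof}
In the coordinates $y\pm x$ the Hessian of $U$ is diagonal with entries $-2\cot(y\pm x),$ and $\Re\cot z>0$ for $0<\Re z<\frac\pi2.$ The term $iQ_\xi$ does not change the real part of the Hessian. This gives the concavity and the convexity. It also gives $\Re\big(\bar\zeta^{\,T}(\Hess V_\xi)\zeta\big)<0$ for all nonzero $\zeta\in\mathbb C^2,$ so $\Hess V_\xi$ has no kernel.
\end{proof}

Write $W(\xi)=\Vol(M_{K_{2\xi}})+i\,\CS(M_{K_{2\xi}}).$

\begin{proposition}\label{geometry}
For $\xi$ in a neighborhood of $[0,\frac\theta2]$ in $[0,\infty),$ there is a point $(x(\xi),y(\xi))\in D_{\mathbb C},$ depending smoothly on $\xi,$ with the following properties.
\begin{enumerate}[(1)]
\item If $q\neq0,$ it is a critical point of $V_\xi$ with critical value $W(\xi),$ and $\Im x(\xi)/q<0$ for $\xi>0.$
\item If $q=0,$ it is real, $x(\xi)=\xi,$ and at this point $U_y=0$ and $U+ia_0\xi^2=W(\xi).$
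\end{enumerate}
\end{proposition}

\begin{proof}
The shapes $A=e^{2i(y+x)}$ and $B=e^{2i(y-x)}$ identify $D_{\mathbb C}$ with the product of two upper half-planes. For $Z=e^{2iz}$ with $0<\Re z<\frac\pi2,$ we have
$$\log Z=2iz,\qquad\log Z'=i(\tfrac\pi2-z)+\Lambda'(z),\qquad\log Z''=i(\tfrac\pi2-z)-\Lambda'(z).$$
So the edge equation (\ref{edge}) is $U_y=0,$ and on its solutions
$$\Hol(\mer)=2ix,\qquad\Hol(\lon)=U_x.$$
The condition $\Hol(\beta)=2i\xi$ then reads $\partial_xV_\xi=0$ if $q\neq0,$ and $x=\xi$ if $q=0.$

For $\xi=0$ these two equations are solved by the complete structure $(0,\frac\pi6).$ By Lemma \ref{concave} and the implicit function theorem, the solution continues smoothly in $\xi$ as long as it stays in a compact subset of $D_{\mathbb C},$ and it describes $M_{K_{2\xi}}.$ It remains real if $q=0.$ For $\xi\leqslant\frac\theta2$ its volume is at least $\Vol(M_{K_\theta})$ by (\ref{Schlafli}), so each tetrahedron has volume at least $\Vol(M_{K_\theta})-2\lambda>0.$ This confines both shapes to a compact subset of the upper half-plane. Hence the solution continues beyond $\frac\theta2.$

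On the curve $U_y=0$ we have $d(iU)=iU_x\,dx=\frac12\Hol(\lon)\,d\Hol(\mer),$ and $U(0,\frac\pi6)=4\lambda.$ Thus $\Phi=iU,$ and (\ref{VCS}) becomes
$$W(\xi)=U-\tfrac12x\,\Hol(\lon)+\tfrac12\xi\,\Hol(\gamma).$$
If $q=0,$ then $x=\xi$ and $\Hol(\gamma)=\Hol(\lon)+2ia_0\xi,$ which gives (2). If $q\neq0,$ then $\Hol(\lon)=2i(\xi-px)/q$ and $\Hol(\gamma)=2i(q'\xi-x)/q,$ which gives $W(\xi)=U+iQ_\xi(x).$ Differentiating this critical value in $\xi,$ we get $\Re W'(\xi)=2\Im x(\xi)/q.$ This is negative for $\xi>0$ by (\ref{Schlafli}).
\end{proof}

\section{Asymptotics}

Using (\ref{eps}), fix a compact interval $E=[\xi_-,\xi_+]$ that is a neighborhood of $\frac\theta2$ in $[0,\infty),$ on which Proposition \ref{geometry} applies and $\Re W>2\lambda+2\epsilon.$ We take $\xi_+<\pi$ if $\theta<2\pi,$ and $\xi_+<2\pi$ if $\theta=2\pi.$ Let $\Psi(x,y)=\chi(y+x)\chi(y-x).$ By the choice of $\chi,$
\begin{equation}\label{plateau}
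\Psi=1\ \text{ near every point of $D$ at which }\ U>2\lambda+2\epsilon.
\end{equation}
In Sections \ref{sleading} and \ref{sother} we assume $q\neq0.$

\subsection{Asymptotics of the leading term}\label{sleading}

For real $\eta$ let $F_\eta(x,y)=h^{-1}G(y+x)G(y-x)e^{iQ_\eta(x)/2h},$ so that $hI_r(\eta)=\int\Psi F_\eta.$ By Lemma \ref{G} (2),
\begin{equation}\label{F}
F_\eta=\big(c_0^2+o(1)\big)\,e^{U_y/4}\,e^{V_\eta/2h},
\end{equation}
uniformly in $\eta$ and on compact subsets of $D_{\mathbb C}.$ For $w\in\mathbb R^2,$ differentiate $\int\Psi(z)F_\eta(z+itw)\,dz$ in $t$ and integrate by parts in $z.$ With $\partial_w$ the derivative along $w,$ this gives
\begin{equation}\label{shift}
hI_r(\eta)=\int_D\Psi(z)F_\eta(z+iw)\,dz+i\int_0^1\!\!\int_D\partial_w\Psi(z)\,F_\eta(z+itw)\,dz\,dt.
\end{equation}
Write the critical point $(x(\xi),y(\xi))$ as $z_\xi+iw_\xi,$ with $z_\xi\in D$ and $w_\xi\in\mathbb R^2.$

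\begin{lemma}\label{max}
There is $c>0$ such that for all $\xi\in E$:
\begin{enumerate}[(1)]
\item $\Psi=1$ near $z_\xi;$
\item $\Re V_\xi(z+iw_\xi)\leqslant\Re W(\xi)-c|z-z_\xi|^2$ for $z\in\supp\Psi;$
\item $\Re V_\xi(z+itw_\xi)\leqslant\Re W(\xi)-c$ for $z\in\supp d\Psi$ and $0\leqslant t\leqslant1.$
\end{enumerate}
\end{lemma}

\begin{proof}
We use Lemma \ref{concave} and the fact that $\Re V_\xi=U$ on $D.$ By convexity in $w,$ we have $U(z_\xi)\geqslant\Re W(\xi)>2\lambda+2\epsilon,$ so (1) follows from (\ref{plateau}). Taylor's formula on the convex hull of $\supp\Psi$ gives (2). Inequality (3) holds at $t=0$ by (\ref{plateau}), at $t=1$ by (1) and (2), and in between by convexity. The constant is uniform because $E$ is compact.
\end{proof}

\begin{proposition}\label{leading}
There is $C\neq0$ such that, for every sequence $\eta_r\in E$ converging to $\frac\theta2,$
$$I_r(\eta_r)=\big(C+o(1)\big)\,e^{W(\eta_r)/2h}.$$
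\end{proposition}

\begin{proof}
Take $\eta=\eta_r$ and $w=w_{\eta_r}$ in (\ref{shift}), and divide by $he^{W(\eta_r)/2h}.$ The second term tends to zero by (\ref{F}) and Lemma \ref{max} (3). In the first, substitute $z=z_{\eta_r}+\sqrt h\,\zeta.$ By Lemma \ref{max} (2), the integrand is bounded by a multiple of $e^{-c|\zeta|^2/2}.$ At the critical point $U_y=0,$ and $\Psi=1$ near its real part. So dominated convergence gives the limit
$$C=c_0^2\int_{\mathbb R^2}e^{\zeta^T\mathcal H\zeta/4}\,d\zeta=\frac{4\pi c_0^2}{\sqrt{\det\mathcal H}}\neq0,$$
for one choice of the square root, where $\mathcal H$ is the Hessian of $V_{\theta/2}$ at its critical point.
\end{proof}

\subsection{Estimate of the other terms}\label{sother}

\begin{proposition}\label{other}
There is $v<\Vol(M_{K_\theta})$ such that $I_r(\eta)\lesssim\eta^{-2}e^{v/2h}$ for all real $\eta$ with $|\eta|\geqslant\xi_+.$
\end{proposition}

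\begin{proof}
Since $I_r$ is even, assume $\eta\geqslant\xi_+.$ We use (\ref{shift}) with the same vector $w=w_{\xi_+}$ for every such $\eta.$ By Proposition \ref{geometry} (1), for $z\in D$ and $0\leqslant t\leqslant1,$
\begin{equation}\label{monotone}
\Re V_\eta(z+itw)-\Re V_{\xi_+}(z+itw)=2t(\eta-\xi_+)\frac{\Im x(\xi_+)}{q}\leqslant0.
\end{equation}
So (\ref{F}) and Lemma \ref{max} give
\begin{equation}\label{first}
I_r(\eta)\lesssim e^{\Re W(\xi_+)/2h},
\end{equation}
and $\Re W(\xi_+)<\Vol(M_{K_\theta})$ by (\ref{Schlafli}).

It remains to gain the factor $\eta^{-2}.$ By (\ref{F}), there is a constant $R$ such that $F_0=O(e^{R/2h})$ on a fixed complex neighborhood of $\supp\Psi.$ By Cauchy's estimates each derivative of $\Psi F_0$ is $O(e^{R/2h}),$ with the same $R.$ Since $h|I_r(\eta)|=\big|\int\Psi F_0\,e^{-i\eta x/qh}\big|,$ integrating by parts $2k$ times in $x$ gives
\begin{equation}\label{second}
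I_r(\eta)\lesssim\eta^{-2k}e^{R/2h}
\end{equation}
for each fixed $k\geqslant1.$ The geometric mean of (\ref{first}) and (\ref{second}), with weights $1-\frac1k$ and $\frac1k,$ is the stated bound with $v=(1-\frac1k)\Re W(\xi_+)+\frac Rk.$ This is less than $\Vol(M_{K_\theta})$ when $k$ is large.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}
We have $\xi_r\to\frac\theta2$ and $0<\xi_r\leqslant\pi-h.$ Since $\Re W(\xi_r)\to\Vol(M_{K_\theta}),$ any quantity that is $\lesssim e^{v/2h}$ with $v<\Vol(M_{K_\theta})$ is $o(|e^{W(\xi_r)/2h}|).$ By (\ref{eps}), this applies to the error in Corollary \ref{reduction}. To prove (\ref{precise}), it therefore suffices to show that
\begin{equation}\label{goal}
\sum_{k\in\mathbb Z}(-1)^kI_r(\xi_r+2\pi k)=\big(C+o(1)\big)(1-\rho_r)\,e^{W(\xi_r)/2h},
\end{equation}
with $C\neq0$ and $\rho_r$ as in the theorem.

Suppose $q\neq0$ and $\theta<2\pi.$ For $k\neq0$ we have $|\xi_r+2\pi k|>\pi>\xi_+,$ so the sum of these terms is negligible by Proposition \ref{other}. Proposition \ref{leading} then gives (\ref{goal}) with $\rho_r=0.$

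Suppose $q\neq0$ and $\theta=2\pi.$ In the same way, the terms with $k\neq0,-1$ are negligible. The remaining two add up to $(1-\rho_r)I_r(\xi_r),$ where by Proposition \ref{leading}
$$\rho_r=\frac{I_r(2\pi-\xi_r)}{I_r(\xi_r)}=\big(1+o(1)\big)\exp\Big(\frac1{2h}\int_{\xi_r}^{2\pi-\xi_r}W'(\xi)\,d\xi\Big).$$
The interval of integration shrinks to $\pi$ and has length at least $2h.$ As $\Re W'(\pi)<0$ by (\ref{Schlafli}), we get $\limsup|\rho_r|\leqslant e^{\Re W'(\pi)}<1,$ and (\ref{goal}) follows.

Suppose $q=0.$ Then $\frac\theta2<\frac\pi4$ by Proposition \ref{geometry} (2). The function $I_r$ is supported in $(-\frac\pi4,\frac\pi4),$ so only $k=0$ contributes. By Lemma \ref{G} (2),
$$I_r(\xi_r)=\big(c_0^2+o(1)\big)\,e^{ia_0\xi_r^2/2h}\,h^{-1/2}\int\big(\Psi\,e^{U_y/4}e^{U/2h}\big)(\xi_r,y)\,dy.$$
The real function $U(\xi_r,\cdot)$ is uniformly strictly concave, with its maximum at $y(\xi_r),$ and $\Psi=1$ near $(\frac\theta2,y(\frac\theta2))$ by (\ref{plateau}). Substitute $y=y(\xi_r)+\sqrt h\,\zeta.$ Dominated convergence and Proposition \ref{geometry} (2) give (\ref{goal}) with $\rho_r=0.$

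This proves (\ref{precise}). The factor in front of the exponential there has a bounded logarithm, and $W(\xi_r)\to W(\frac\theta2).$ Taking logarithms and multiplying by $\frac{4\pi}r$ gives the limit in Conjecture \ref{VC}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHMV} C. Blanchet, N. Habegger, G. Masbaum and P. Vogel, {\em Three-manifold invariants derived from the Kauffman bracket}, Topology 31 (1992), 685--699.

\bibitem{CM} L. Charles and J. March\'e, {\em Knot state asymptotics II: Witten conjecture and irreducible representations}, Publ. Math. Inst. Hautes \'Etudes Sci. 121 (2015), arXiv:1107.1646.

\bibitem{CY} Q. Chen and T. Yang, {\em Volume conjectures for the Reshetikhin-Turaev and the Turaev-Viro invariants}, Quantum Topol. 9 (2018), 419--460.

\bibitem{CZ} Q. Chen and S. Zhu, {\em Volume conjecture for the Reshetikhin-Turaev invariants of hyperbolic Dehn fillings of the figure-eight sister manifold}, arXiv:2612.49106.

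\bibitem{CHK} D. Cooper, C. Hodgson and S. Kerckhoff, {\em Three-dimensional orbifolds and cone-manifolds}, MSJ Memoirs 5, Mathematical Society of Japan, 2000.

\bibitem{DK} R. Detcherry and E. Kalfagianni, {\em Gromov norm and Turaev-Viro invariants of 3-manifolds}, Ann. Sci. \'Ec. Norm. Sup\'er. 53 (2020), 1363--1391.

\bibitem{Fa} H. Fang, {\em Gaussian knot states, cusp shapes and the Turaev-Viro volume conjecture for twist knots}, arXiv:2612.23789.

\bibitem{GL} S. Garoufalidis and T. Le, {\em Asymptotics of the colored Jones function of a knot}, Geom. Topol. 15 (2011), 2135--2180.

\bibitem{Ha} K. Habiro, {\em On the colored Jones polynomial of some simple links}, RIMS Kokyuroku 1172 (2000).

\bibitem{HB} J. Hannay and M. Berry, {\em Quantization of linear maps on a torus: Fresnel diffraction by a periodic grating}, Physica D 1 (1980), 267--290.

\bibitem{H} C. Hodgson, {\em Degeneration and regeneration of geometric structures on three-manifolds}, Ph.D. thesis, Princeton University, 1986.

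\bibitem{HK} C. Hodgson and S. Kerckhoff, {\em Rigidity of hyperbolic cone-manifolds and hyperbolic Dehn surgery}, J. Differential Geom. 48 (1998), 1--59.

\bibitem{Ka} S. Kakuta, {\em On the volume conjecture of the colored Jones invariants with arbitrary colors}, arXiv:2604.10472.

\bibitem{KMW} E. Kalfagianni, S. Marasinghe and K. H. Wong, {\em Asymptotics of Turaev-Viro invariants and $\mathrm{PSL}(2,\mathbb C)$-representation volumes}, arXiv:2612.03121.

\bibitem{Li} W. Lickorish, {\em The skein method for three-manifold invariants}, J. Knot Theory Ramifications 2 (1993), 171--194.

\bibitem{Ma} G. Masbaum, {\em Skein-theoretical derivation of some formulas of Habiro}, Algebr. Geom. Topol. 3 (2003), 537--556.

\bibitem{NZ} W. Neumann and D. Zagier, {\em Volumes of hyperbolic three-manifolds}, Topology 24 (1985), 307--332.

\bibitem{N} N. E. N\"orlund, {\em Vorlesungen \"uber Differenzenrechnung}, Springer, Berlin, 1924.

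\bibitem{O} T. Ohtsuki, {\em On the asymptotic expansion of the quantum $SU(2)$ invariant at $q=\exp(4\pi\sqrt{-1}/N)$ for closed hyperbolic 3-manifolds obtained by integral surgery along the figure-eight knot}, Algebr. Geom. Topol. 18 (2018), 4187--4274.

\bibitem{Ru} S. Ruijsenaars, {\em First order analytic difference equations and integrable quantum systems}, J. Math. Phys. 38 (1997), 1069--1146.

\bibitem{T} W. Thurston, {\em The geometry and topology of three-manifolds}, Princeton University lecture notes, 1980.

\bibitem{WA} K. H. Wong and T. K.-K. Au, {\em Asymptotic behavior of the colored Jones polynomials and Turaev-Viro invariants of the figure eight knot}, Algebr. Geom. Topol. 22 (2022), no. 1, arXiv:1711.11290.

\bibitem{WY1} K. H. Wong and T. Yang, {\em On the volume conjecture for hyperbolic Dehn-filled 3-manifolds along the figure-eight knot}, Quantum Topol. 16 (2025), 419--491.

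\bibitem{WY2} K. H. Wong and T. Yang, {\em Relative Reshetikhin-Turaev invariants, hyperbolic cone metrics and discrete Fourier transforms I}, arXiv:2008.05045.

\bibitem{WY3} K. H. Wong and T. Yang, {\em Relative Reshetikhin-Turaev invariants, hyperbolic cone metrics and discrete Fourier transforms II}, arXiv:2009.07046.

\end{thebibliography}
\end{document}
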